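\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}

\begin{document}

\title{A Short Proof of Well-posedness for Sixth-order\\
Cahn--Hilliard Equations with Logarithmic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schimperna and Wu proved that a family of sixth-order Cahn--Hilliard equations
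with logarithmic potential is well posed in three dimensions for all initial
data of finite energy. We give a short proof of their theorem in which the
equation is not approximated. The solution is the gradient flow of a semiconvex
energy. A single comparison with a truncated competitor shows that any state at
which this energy has a subgradient lies at a positive distance from $\pm1$, so
the singular terms can be computed by the ordinary chain rule. Parabolic
regularization and the global attractor follow quickly. We also obtain
instantaneous strict separation in three dimensions, which Schimperna and Wu
left open.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35K55, 35B65, 47H05.

\section{Introduction}
\label{sec:intro}

Let $\Omega\subset\RR^3$ be a smooth bounded domain, let $T>0$, and let
$\lambda,\eta\in\RR$. We are concerned with the problem
\begin{align}
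 \label{eq:mu}
 &\partial_t u=\Delta\mu &&\text{in }(0,T)\times\Omega,\\
 \label{eq:u}
 &\mu=-\Delta\omega+f'(u)\omega+\eta\omega &&\text{in }(0,T)\times\Omega,\\
 \label{eq:om}
 &\omega=-\Delta u+f(u) &&\text{in }(0,T)\times\Omega,\\
 &\dn u=\dn\Delta u=\dn\mu=0 &&\text{on }(0,T)\times\partial\Omega,\\
 \label{ini}
 &u|_{t=0}=u_0 &&\text{in }\Omega,
\end{align}
where $f=F'$ and $F$ is the logarithmic potential
\begin{equation}\label{defF}
 F(r)=\frac12(1+r)\ln(1+r)+\frac12(1-r)\ln(1-r)-\frac\lambda2r^2,
 \qquad |r|<1.
\end{equation}
Thus $f(r)=\beta(r)-\lambda r$, with $\beta:=\operatorname{artanh}$.

The unknown $u$ describes the composition of a binary mixture, whose pure states
are $u=\pm1$. The evolution conserves the mean of $u$ and dissipates
\begin{equation}\label{defE}
 \E(u)=\frac12\io|-\Delta u+f(u)|^2\dd x+\eta\,\E_{CH}(u),
\end{equation}
where $\E_{CH}(u)=\io(\frac12|\nabla u|^2+F(u))\dd x$ is the Cahn--Hilliard
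energy. According as $\eta$ is zero, positive or negative, $\E$ is a phase-field
Willmore energy \cite{DLW}, a Willmore regularization of $\E_{CH}$ \cite{TLVW},
or the functionalized Cahn--Hilliard energy \cite{PW}. For related flows with
smooth potentials, see \cite{CL,CGSS}.

The logarithmic case was solved by Schimperna and Wu \cite{SW}. Its difficulty
is that $\mu$ contains the terms $\beta''(u)|\nabla u|^2$ and
$\beta(u)\beta'(u)$, for which the natural bounds are only in $L^1(\Omega)$. The
existence proof in \cite{SW} places obstacles at $\pm(1-1/n)$, smooths the
initial datum, and solves the resulting problem by adapting the theory of
Schimperna and Paw\l ow \cite{SP0}. Letting $n\to\infty$ then requires
equi-integrability estimates, one of them of $L\log\log L$ type, and an analysis
of the measures generated by the obstacles. Uniqueness is obtained through a
relaxed functional and a second notion of solution. We know of no other proof.
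Chen, Jing and Wu \cite{CJW} state the periodic version with a reference to the
same argument. Both \cite[Remark~2.7]{SW} and \cite[Remark~2.1]{CJW} leave open
whether solutions stay uniformly away from $\pm1$ in three dimensions.

This paper contains:
\begin{itemize}
\item[(A)] a short proof of the full well-posedness theorem
 \cite[Theorem~2.3]{SW} (Theorem~\ref{thm:main});
\item[(B)] as consequences, strict separation in three dimensions and the other
 two theorems of \cite{SW} (Theorems~\ref{thm:reg} and~\ref{thm:attr}).
\end{itemize}

The argument has three steps. First, $\E$ is convex up to a quadratic term in
$H^1(\Omega)'$, so it has a gradient flow by the textbook theory of
Brezis \cite{Br}. This gives only a variational inequality, and the problem is
to turn it into the equation.

The second step, which is the new one, does this by showing that the singularity
is never reached. In the variable $w=-\Delta u+\beta(u)$, the energy is
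$\frac12\io w^2\dd x$ plus lower-order terms. Truncate $w$ at the levels $\pm k$,
and let $d$ be the $L^1$-norm of the part removed. The leading term drops by at
least $kd$. All other terms of the variational inequality change by at most
$Cd$, with $C$ independent of $k$, because $w\mapsto u$ is Lipschitz from $L^1$
to $L^2$. Hence $d=0$ for large $k$. So $w$ is bounded, and by the maximum
principle so is $\beta(u)$.

Third, uniqueness follows from the pointwise monotonicity of the gradient of a
convex function of four real variables.

Several ingredients are borrowed. Treating the fourth-order Cahn--Hilliard
equation as a subdifferential flow is classical \cite{KNP,AW}. The convexity of
$\io\beta'(u)|\nabla u|^2\dd x$ and its use for uniqueness come from
\cite{SP0,SW}, and a convex--concave splitting of $\E$ underlies the numerical
scheme of \cite{CJW}. The $L^1$-contraction in Lemma~\ref{lem:ell} goes back to
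Brezis and Strauss \cite{BS}. That a bound on $\omega$ implies separation is used
in \cite[Section~6.3]{SW}, following \cite{MZ}. Our second estimate is a variant
of one in \cite{SW}, and our third appears for smooth potentials in \cite{CL}.
Finally, comparing a minimizer with a truncation is a standard device. If $w$ is
regarded as a control, its boundedness is akin to that of unconstrained optimal
controls for semilinear equations \cite{CW}. We prove what we need of all these
facts. Besides Theorem~\ref{thm:brezis}, the proof of (A) uses only standard
functional analysis and linear elliptic regularity.

Section~\ref{sec:main} fixes notation and states the results.
Section~\ref{sec:apriori} contains the estimates, none of which involves time.
Existence and uniqueness are proved in Sections~\ref{sec:exi}
and~\ref{sec:uniq}. Section~\ref{sec:long} treats (B) and is not needed for (A).

\section{Main results}
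\label{sec:main}

\subsection{Preliminaries}

We largely keep the notation of \cite{SW}. Let
\[
 H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad
 W=\{v\in H^2(\Omega):\ \dn v=0\text{ on }\partial\Omega\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $H$,
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$\overline v=|\Omega|^{-1}\langle v,1\rangle$ for the mean of $v\in V'$. The
space $W$ embeds compactly in $C(\overline\Omega)$ and in $W^{1,4}(\Omega)$.
Truncation at level $k>0$ is denoted by $\Pi_k r=\max\{-k,\min\{r,k\}\}$.

Define $A:V\to V'$ by $\langle Av,z\rangle=\io\nabla v\cdot\nabla z\dd x$. With
domain $W$, this operator is self-adjoint in $H$, and $I+A:W\to H$ is an
isomorphism. Moreover, $\|v\|_{H^3(\Omega)}\le C\|v+Av\|_V$ if $v\in W$ and
$Av\in V$. Let $V_0$ and $V_0'$ be the subspaces of elements with zero mean, and
let $\N:V_0'\to V_0$ be the inverse of $A$. We give $V'$ the equivalent scalar
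product
\[
 (v,z)_*=\langle v-\overline v,\N(z-\overline z)\rangle+\overline v\,\overline z .
\]
For $v\in V_0'$ and $z\in H$ we have $\|v\|_*=\|\nabla\N v\|=:\|v\|_{V_0'}$ and
$(v,z)_*=(\N v,z)$.

Any condition on $\beta(v)$ is understood to include $|v|<1$ a.e. The states of
finite energy, and those among them with mean $m\in(-1,1)$, form the sets
\[
 \X=\{v\in W:\ \beta(v)\in H\},\qquad \X_m=\{v\in\X:\ \overline v=m\}.
\]
Both are convex, since $|\beta|$ is convex. On $(-1,1)$ we have
\begin{equation}\label{beta}
 \beta'=\frac1{1-r^2}\ge1,\qquad \beta''=2r(\beta')^2,\qquad
 2\beta'+r\beta''=2(\beta')^2 .
\end{equation}
Set $G=\frac12f^2+\eta F$. Then $G'=(f'+\eta)f=\beta\beta'+g$, where
\[
 g(r)=-\lambda r\beta'(r)+(\eta-\lambda)\beta(r)+(\lambda^2-\lambda\eta)r .
\]
As $|r|\to1$, we have $g/(\beta\beta')\to0$ and
$G''=(f'+\eta)f'+ff''\to+\infty$, while $F$ stays bounded. Hence there are
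$L,C>0$ such that, on $(-1,1)$,
\begin{equation}\label{G}
 \begin{gathered}
 G''\ge-L,\qquad G\ge\tfrac14\beta^2-C,\\
 |G'|\le C(1+|\beta\beta'|),\qquad rG'\ge\tfrac12|\beta\beta'|-C.
 \end{gathered}
\end{equation}
Throughout, $C$ denotes positive constants depending only on
$\Omega,\lambda,\eta$. Any further dependence is shown by subscripts.

We use the following classical result
\cite[Proposition~3.12, Th\'eor\`eme~3.6 and Lemme~3.3]{Br}.

\begin{theorem}\label{thm:brezis}
Let $\mathcal H$ be a real Hilbert space, let
$\Phi:\mathcal H\to(-\infty,+\infty]$ be convex and lower semicontinuous, and let
$K\ge0$. If $\Phi(u_0)<+\infty$, there is $u\in H^1(0,T;\mathcal H)$ such that
$u(0)=u_0$ and $Ku-\partial_tu\in\partial\Phi(u)$ a.e.\ in $(0,T)$. The function
$\Phi(u(\cdot))$ is finite and absolutely continuous on $[0,T]$, with derivative
$(Ku-\partial_tu,\partial_tu)_{\mathcal H}$.
\end{theorem}

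\subsection{Weak formulation and main results}

The next definition and theorem are Definition~2.1 and Theorem~2.3 of \cite{SW}.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:mu}--\eqref{ini} on $(0,T)$ is a pair $(u,\mu)$ with
\begin{align}
 \label{reg:u}
 &u\in H^1(0,T;V')\cap L^\infty(0,T;W)\cap L^4(0,T;H^3(\Omega)),\\
 &\beta(u)\in L^\infty(0,T;H)\cap L^4(0,T;V),\\
 \label{reg:sing}
 &\beta(u)\beta'(u),\ \beta''(u)|\nabla u|^2\in L^2(0,T;L^1(\Omega)),\\
 \label{reg:mu}
 &\mu\in L^2(0,T;V),
\end{align}
such that $u(0)=u_0$ and, a.e.\ in $(0,T)$,
\begin{align}
 \label{E:mu}
 &\partial_tu+A\mu=0,\\
 \label{E:u}
 &\mu=A^2u+2A\beta(u)+\beta''(u)|\nabla u|^2+\beta(u)\beta'(u)
   -(2\lambda-\eta)Au+g(u).
\end{align}
Here \eqref{E:mu} holds in $V'$, and \eqref{E:u} holds in $V'+L^1(\Omega)$, that
is, against test functions in $V\cap L^\infty(\Omega)$.
\end{definition}

\begin{theorem}[Well-posedness]\label{thm:main}
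Let $\lambda,\eta\in\RR$, and let $u_0\in W$ satisfy $\beta(u_0)\in H$, so that
$m:=\overline{u_0}\in(-1,1)$. Then \eqref{eq:mu}--\eqref{ini} has exactly one
weak solution. If $u_1,u_2$ are the solutions issued from two such data
$u_{0,1},u_{0,2}$ with equal means, then for every $t\in[0,T]$
\begin{equation}\label{cont:dep}
 \|u_1(t)-u_2(t)\|_{V_0'}^2+\int_0^t\|Au_1-Au_2\|^2\dd s
 \le e^{Ct}\|u_{0,1}-u_{0,2}\|_{V_0'}^2,
\end{equation}
where $C$ depends only on $\Omega$, $\lambda$ and $\eta$.
\end{theorem}

Since $T$ is arbitrary, the solution is defined for all $t\ge0$, and
$S(t)u_0:=u(t)$ is a semigroup. The next two statements contain Theorems~2.4
and~2.6 of \cite{SW} and add the separation property to them.

\begin{theorem}[Regularity, energy identity and separation]\label{thm:reg}
Let $u_0\in\X_m$ with $\E(u_0)\le R$, and let $\tau>0$. Then
\begin{equation}\label{energy}
 \E(u(t_2))+\int_{t_1}^{t_2}\|\nabla\mu\|^2\dd s=\E(u(t_1)),
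 \qquad 0\le t_1<t_2 .
\end{equation}
For every $T>\tau$ we have $u\in H^1(\tau,T;W)$ and $\beta(u)\in H^1(\tau,T;H)$.
For a.e.\ $t\ge\tau$,
\begin{multline}\label{smooth}
 \|\partial_tu\|_*+\|\mu\|_V+\|u\|_{H^3(\Omega)}+\|\beta(u)\|_V\\
 +\|\beta(u)\beta'(u)\|_1+\big\|\beta''(u)|\nabla u|^2\big\|_1\le C_{m,R,\tau}.
\end{multline}
Moreover, there is $\delta=\delta(\Omega,\lambda,\eta,m,R,\tau)>0$ such that
\begin{equation}\label{separ}
 \|u(t)\|_\infty\le1-\delta\qquad\text{for all }t\ge\tau .
\end{equation}
\end{theorem}

\begin{theorem}[Global attractor]\label{thm:attr}
Give $\X_m$ the metric $\|v_1-v_2\|_W+\|\beta(v_1)-\beta(v_2)\|$. Then $S(t)$ has
a compact global attractor $\mathcal A_m$ in $\X_m$, and every
$v\in\mathcal A_m$ satisfies
\[
 \|v\|_{H^3(\Omega)}+\|\beta(v)\|_\infty+\|\beta(v)\|_V
 +\|\beta(v)\beta'(v)\|_1\le C_m .
\]
\end{theorem}

\begin{remark}
The dimension enters only through the embeddings of $W$ listed above, so the
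proofs also apply in dimensions one and two. There, separation on $[\tau,T]$ is
\cite[Proposition~2.8]{SW}.
\end{remark}

\section{\textit{A priori} estimates}
\label{sec:apriori}

\subsection{Convex structure of the energy}

With $L$ as in \eqref{G}, define
\begin{align*}
 h(r,p)&=\beta'(r)|p|^2+G(r)+\tfrac L2r^2, &&(r,p)\in(-1,1)\times\RR^3,\\
 Q(v,z)&=(Av,Az)+(\eta-2\lambda)(Av,z)-L(v,z), &&v,z\in W.
\end{align*}
The function $h$ is convex. Indeed, $G''+L\ge0$, and
\[
 \beta'(r)|p|^2=\max_{q\in\RR^3}\big\{2p\cdot q+(r^2-1)|q|^2\big\}
\]
is a maximum of convex functions of $(r,p)$. By Young's inequality,
$Q(v,v)\ge\frac34\|Av\|^2-C\|v\|^2$. By Ehrling's lemma,
$\|v\|^2\le\varepsilon\|Av\|^2+C_\varepsilon\|v\|_*^2$. We may therefore fix
$K=K(\Omega,\lambda,\eta)>0$ such that
\begin{equation}\label{garding}
 Q(v,v)+K\|v\|_*^2\ge\tfrac12\|Av\|^2\qquad\text{for all }v\in W.
\end{equation}

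\begin{lemma}\label{lem:convex}
The functional $\E+\frac K2\|\cdot\|_*^2$ is convex on $\X$, and
\begin{equation}\label{coerc}
 \E(v)\ge\tfrac14\|Av\|^2+\tfrac14\|\beta(v)\|^2-C\qquad\text{for all }v\in\X .
\end{equation}
Extended by $+\infty$ outside $\X$, the energy $\E$ is lower semicontinuous
on $V'$.
\end{lemma}

\begin{proof}
Let $v\in\X$. Since $\Pi_k\circ\beta$ is Lipschitz,
\[
 (Av,\Pi_k\beta(v))=\int_{\{|\beta(v)|<k\}}\beta'(v)|\nabla v|^2\dd x .
\]
Letting $k\to\infty$ gives $(Av,\beta(v))=\io\beta'(v)|\nabla v|^2\dd x$.
Expanding the square in \eqref{defE}, we obtain
\[
 \E(v)=\tfrac12Q(v,v)+\io h(v,\nabla v)\dd x .
\]
Convexity follows from that of $h$ and from \eqref{garding}. The bound
\eqref{coerc} follows from \eqref{garding}, \eqref{G} and $|v|\le1$.

Suppose that $v_n\to v$ in $V'$ and that $\E(v_n)$ is bounded. By \eqref{coerc},
$v_n\to v$ weakly in $W$, hence uniformly and strongly in $V$. Fatou's lemma
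shows that $|v|<1$ a.e.\ and $\beta(v)\in H$. The functions $\beta(v_n)$ are
bounded in $H$ and converge a.e., so they converge weakly to $\beta(v)$. Thus
$Av_n+f(v_n)\to Av+f(v)$ weakly in $H$, while $\E_{CH}(v_n)\to\E_{CH}(v)$. By
\eqref{defE}, $\E(v)\le\liminf\E(v_n)$.
\end{proof}

\subsection{Estimates for states with a subgradient}

We need two elementary properties of the second-order operator $A+\beta$.

\begin{lemma}\label{lem:ell}
{\rm(i)} If $k>0$ and $\|y\|_\infty\le k$, there is $v\in\X$ with
$Av+\beta(v)=y$ and $\|\beta(v)\|_\infty\le k$.

{\rm(ii)} If $u,v\in\X$, then $\|u-v\|\le C\|Au+\beta(u)-Av-\beta(v)\|_1$.
\end{lemma}

\begin{proof}
(i) Put $\rho=\tanh k$. Let $\widetilde\beta$ be the continuous function on $\RR$
that equals $\beta$ on $[-\rho,\rho]$ and has slope $1$ elsewhere. The equation
$Av+\widetilde\beta(v)=y$ is the Euler--Lagrange equation of a coercive convex
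$C^1$ functional on $V$. It therefore has a solution $v$, which lies in $W$ by
elliptic regularity. Testing by $(v-\rho)^+$ gives
\[
 \|(v-\rho)^+\|_V^2=(y-k,(v-\rho)^+)\le0 .
\]
So $v\le\rho$, and likewise $v\ge-\rho$. Hence
$\widetilde\beta(v)=\beta(v)\in[-k,k]$.

(ii) Put $z=u-v$, $b=\beta(u)-\beta(v)$ and $y=Az+b$. Since $\beta'\ge1$, the
functions $z$ and $b$ have the same sign, and $|b-z|\le|b|$. Testing $Az+b=y$ by
$\varepsilon^{-1}\Pi_\varepsilon z$ and letting $\varepsilon\to0$ gives
$\|b\|_1\le\|y\|_1$. Hence $\|z+Az\|_1=\|y-(b-z)\|_1\le2\|y\|_1$. The function
$\psi=(I+A)^{-1}z$ satisfies $\|\psi\|_\infty\le C\|\psi\|_W\le C\|z\|$, and so
\[
 \|z\|^2=(z+Az,\psi)\le C\|y\|_1\|z\|. \qedhere
\]
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:key}
Let $u\in\X$ and $\mu\in H$ satisfy $\E(u)\le R$ and
\begin{equation}\label{sub}
 \E(u)\le\E(v)+(\mu,u-v)+\tfrac K2\|u-v\|_*^2\qquad\text{for all }v\in\X .
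\end{equation}
Then
\begin{equation}\label{est:infty}
 \|\beta(u)\|_\infty\le C_R(1+\|\mu\|).
\end{equation}
The functions $\beta(u)$, $Au$ and $\omega:=Au+f(u)$ belong to $W$, and both
\begin{equation}\label{EL}
 \mu=A\omega+(f'(u)+\eta)\omega
\end{equation}
and \eqref{E:u} hold a.e.\ in $\Omega$. Moreover,
\begin{multline}\label{est:all}
 \|u\|_{H^3(\Omega)}^2+\|\beta(u)\|_V^2+\|\beta(u)\beta'(u)\|_1\\
 +\big\|\beta''(u)|\nabla u|^2\big\|_1\le C_R(1+\|\mu\|).
\end{multline}
\end{proposition}

\begin{proof}
Put $w=Au+\beta(u)$. By \eqref{coerc},
$\|u\|_W+\|\beta(u)\|+\|w\|+\|\omega\|\le C_R$.

\medskip\noindent
{\bf First estimate.}~~Let $k>0$, $w_k=\Pi_kw$ and $d=\|w-w_k\|_1$.
Lemma~\ref{lem:ell} provides $v\in\X$ with
\begin{equation}\label{competitor}
 Av+\beta(v)=w_k,\qquad \|\beta(v)\|_\infty\le k,\qquad \|u-v\|\le Cd .
\end{equation}
No constant in this step depends on $k$. Let
$\E_0=\E_{CH}+\frac\lambda2\|\cdot\|^2$ be the convex part of $\E_{CH}$. Since
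$\omega=w-\lambda u$,
\begin{equation}\label{Ew}
 \E(u)=\tfrac12\|w\|^2-\lambda(w,u)+\eta\,\E_0(u)
       +\tfrac12(\lambda^2-\lambda\eta)\|u\|^2,
\end{equation}
and the same formula holds with $(v,w_k)$ in place of $(u,w)$. We compare the two
expressions term by term. Pointwise, $\frac12(w^2-w_k^2)\ge k|w-w_k|$, so
\[
 \tfrac12\|w\|^2-\tfrac12\|w_k\|^2\ge kd .
\]
The convexity of $\E_0$ gives $(w_k,u-v)\le\E_0(u)-\E_0(v)\le(w,u-v)$. Using also
$|u|,|v|\le1$ and $\|w_k\|\le\|w\|$, we find
\begin{align*}
 |(w,u)-(w_k,v)|&\le|(w-w_k,u)|+|(w_k,u-v)|\le C_Rd,\\
 |\E_0(u)-\E_0(v)|&\le\|w\|\,\|u-v\|\le C_Rd,\\
 \big|\|u\|^2-\|v\|^2\big|&\le C\|u-v\|\le Cd .
\end{align*}
Finally, $\|u-v\|_*^2\le C\|u-v\|^2\le C\|u-v\|\le Cd$. Thus \eqref{Ew} and
\eqref{sub} yield
\[
 kd-C_Rd\le\E(u)-\E(v)\le C(1+\|\mu\|)d .
\]
Choose $k=1+C_R+C(1+\|\mu\|)$, with the constants of this last line. Then $d=0$.
By \eqref{competitor}, $u=v$ and $\|\beta(u)\|_\infty\le k$, which is
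\eqref{est:infty}.

\medskip\noindent
{\bf The equation.}~~We now know that $\|u\|_\infty<1$, so $F$ is smooth on a
neighborhood of the range of $u$. For $\varphi\in W$ and small $|s|$, we may take
$v=u+s\varphi$ in \eqref{sub}. Differentiating at $s=0$ gives
\[
 (\omega,A\varphi)+\big((f'(u)+\eta)\omega,\varphi\big)=(\mu,\varphi).
\]
Since $A$ is self-adjoint, $\omega\in W$ and \eqref{EL} holds. Since
$\nabla u\in L^4(\Omega)^3$, the chain rule gives $\beta(u)\in W$ and
\[
 \beta'(u)Au=A\beta(u)+\beta''(u)|\nabla u|^2 .
\]
In particular, $Au=\omega-f(u)\in W$. Substituting $\omega=Au+f(u)$ in \eqref{EL}
and using this identity, we obtain
\begin{equation}\label{EL2}
 \mu=A^2u+2A\beta(u)+\beta''(u)|\nabla u|^2+(\eta-2\lambda)Au+G'(u),
\end{equation}
which is \eqref{E:u}.

\medskip\noindent
{\bf Second estimate.}~~Multiply \eqref{EL2} by $u$ and integrate. By the last
identity in \eqref{beta},
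\begin{align*}
 \|Au\|^2+2\|\nabla\beta(u)\|^2+\io uG'(u)\dd x
 &=(\mu,u)+(2\lambda-\eta)\|\nabla u\|^2\\
 &\le C_R(1+\|\mu\|).
\end{align*}
By \eqref{G}, this bounds the second and third terms of \eqref{est:all}. It also
bounds the fourth, because $|\beta''(u)|\,|\nabla u|^2\le2|\nabla\beta(u)|^2$ by
\eqref{beta}.

\medskip\noindent
{\bf Third estimate.}~~Multiply \eqref{EL} by $\omega$ and integrate. Since
$f'\ge-\lambda$,
\[
 \|\nabla\omega\|^2\le(\mu,\omega)+(\lambda-\eta)\|\omega\|^2\le C_R(1+\|\mu\|).
\]
Hence $u+Au=\omega-\beta(u)+(1+\lambda)u$ satisfies
$\|u+Au\|_V^2\le C_R(1+\|\mu\|)$. Elliptic regularity now bounds the first term
of \eqref{est:all}.
\end{proof}

\section{Existence of weak solutions}
\label{sec:exi}

\noindent
{\bf The gradient flow.}~~Let $\Phi=\E+\frac K2\|\cdot\|_*^2$ on $\X_m$, and
$\Phi=+\infty$ on $V'\setminus\X_m$. By Lemma~\ref{lem:convex},
Theorem~\ref{thm:brezis} applies in $\mathcal H=V'$. It gives
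$u\in H^1(0,T;V')$ such that $u(0)=u_0$, $u(t)\in\X_m$ for all $t$, and
$\E(u(\cdot))$ is absolutely continuous with
\begin{equation}\label{dissip}
 \ddt\E(u)=-\|\partial_tu\|_*^2 .
\end{equation}
In particular, $\E(u(t))\le R:=\E(u_0)$. By \eqref{coerc}, $u(t)$ is bounded in
$W$ and $\beta(u(t))$ is bounded in $H$. It follows that $u$ is weakly continuous
in $W$.

Since $\partial_tu$ has zero mean, we can set
$\mu_0=-\N\partial_tu\in L^2(0,T;V)$. Fix a time at which
$Ku-\partial_tu\in\partial\Phi(u)$. Written out, this inclusion says that
\begin{equation}\label{subm}
 \E(u)\le\Psi(v):=\E(v)+(\mu_0,u-v)+\tfrac K2\|u-v\|_*^2
 \qquad\text{for all }v\in\X_m .
\end{equation}

\medskip\noindent
{\bf Removing the mass constraint.}~~By Lemma~\ref{lem:convex}, $\Psi$ is convex
and bounded below on $\X$. For $|s|<1$, the set $\X_s$ contains the constant $s$.
Therefore $\theta(s)=\inf_{\X_s}\Psi$ is a finite convex function on $(-1,1)$.
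By \eqref{subm}, $\theta(m)=\Psi(u)=\E(u)$. If $c$ is the slope of a supporting
line of $\theta$ at $m$, then
\begin{equation}\label{mult}
 \Psi(v)\ge\E(u)+c\,(\overline v-m)\qquad\text{for all }v\in\X .
\end{equation}
This is \eqref{sub} with $\mu:=\mu_0+c/|\Omega|$. Taking for $v$ the two
constants $(m\pm1)/2$ in \eqref{mult}, and using $\E(u)\ge-C$, we get
$|c|\le C_m(1+\|\mu_0\|)$. Thus
\begin{equation}\label{est:mu}
 \|\mu\|_V\le C_m(1+\|\partial_tu\|_*).
\end{equation}

\medskip\noindent
{\bf Conclusion.}~~Equation \eqref{E:mu} holds because
$A\mu=A\mu_0=-\partial_tu$. Proposition~\ref{prop:key} applies for a.e.\ $t$ and
gives \eqref{E:u}. Integrating \eqref{EL} shows that
$c=\io(f'(u)+\eta)\omega\dd x$, so $c$ is a measurable function of time. All the
functions in \eqref{reg:u}--\eqref{reg:mu} are thus measurable on
$(0,T)\times\Omega$, and Pettis' theorem makes them strongly measurable in the
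spaces indicated there. The right-hand side of \eqref{est:mu} belongs to
$L^2(0,T)$, hence so does that of \eqref{est:all}. These two estimates give all
the remaining bounds in \eqref{reg:u}--\eqref{reg:mu}. So $(u,\mu)$ is a weak
solution.

\section{Uniqueness}
\label{sec:uniq}

Let $(u,\mu)$ be any weak solution. For a.e.\ $t$ we have $\beta(u)\in V$, and
the chain rule applied to $u=\tanh\beta(u)$ gives
$\nabla\beta(u)=\beta'(u)\nabla u$. Together with \eqref{reg:sing} and \eqref{G},
this shows that
\begin{align*}
 h_r(u,\nabla u)&=\beta''(u)|\nabla u|^2+G'(u)+Lu\in L^1(\Omega),\\
 h_p(u,\nabla u)&=2\nabla\beta(u)\in H^3_{\phantom{0}}\!\!\!\!\!\!\!\!\phantom{H}
\end{align*}
```

Correction: the last display above was garbled. Section 5 is restated in full below and replaces the fragment; the paper continues from there.

```latex
\section{Uniqueness}
\label{sec:uniq}

Let $(u,\mu)$ be any weak solution. For a.e.\ $t$ we have $\beta(u)\in V$, and
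the chain rule applied to $u=\tanh\beta(u)$ gives
$\nabla\beta(u)=\beta'(u)\nabla u$. Together with \eqref{reg:sing} and \eqref{G},
this shows that
\begin{align*}
 h_r(u,\nabla u)&=\beta''(u)|\nabla u|^2+G'(u)+Lu\in L^1(\Omega),\\
 h_p(u,\nabla u)&=2\nabla\beta(u)\in L^2(\Omega)^3 .
\end{align*}
Write $Dh=(h_r,h_p)$. Testing \eqref{E:u} by
$\varphi\in W\subset V\cap L^\infty(\Omega)$ gives
\begin{equation}\label{weak}
 (\mu,\varphi)=Q(u,\varphi)+\io Dh(u,\nabla u)\cdot(\varphi,\nabla\varphi)\dd x,
\end{equation}
and the integral converges absolutely.

Now let $(u_1,\mu_1)$ and $(u_2,\mu_2)$ be weak solutions whose data have the
same mean, and put $z=u_1-u_2$. Testing \eqref{E:mu} by $1$ shows that
$\overline z=0$ at all times. Since $h$ is convex,
\[
 \big(Dh(u_1,\nabla u_1)-Dh(u_2,\nabla u_2)\big)\cdot(z,\nabla z)\ge0
 \qquad\text{a.e.\ in }(0,T)\times\Omega .
\]
Test the difference of the equations \eqref{E:mu} by $\N z$, and use
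\eqref{weak} with $\varphi=z$ and then \eqref{garding}. This gives
\[
 \ddt\|z\|_*^2=-2(\mu_1-\mu_2,z)\le-2Q(z,z)\le-\|Az\|^2+2K\|z\|_*^2 .
\]
Gr\"onwall's lemma, applied to $\|z(t)\|_*^2+\int_0^t\|Az\|^2\dd s$, yields
\eqref{cont:dep} with $C=2K$. For equal data we get $u_1=u_2$, and then
$\mu_1=\mu_2$ by \eqref{E:u}. This proves Theorem~\ref{thm:main}. \qed

\section{Regularity and long-time behavior}
\label{sec:long}

\subsection{Proof of Theorem~\ref{thm:reg}: regularization and separation}

By uniqueness, the solution is the one constructed in Section~\ref{sec:exi}.
Since $\|\nabla\mu\|=\|\partial_tu\|_*$, integrating \eqref{dissip} gives
\eqref{energy}.

As in \cite{SW}, we use the difference quotients
$z_\sigma(t)=\sigma^{-1}(u(t+\sigma)-u(t))$, $\sigma>0$. By \eqref{dissip} and
\eqref{coerc},
\[
 \int_0^\infty\|z_\sigma\|_*^2\dd t\le\int_0^\infty\|\partial_tu\|_*^2\dd t\le C_R .
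\]
Estimate \eqref{cont:dep} for the solutions $u(s+\sigma+\cdot)$ and $u(s+\cdot)$
reads
\[
 \|z_\sigma(t)\|_*^2+\int_s^t\|Az_\sigma(t')\|^2\dd t'
 \le e^{2K(t-s)}\|z_\sigma(s)\|_*^2,\qquad 0\le s\le t .
\]
Averaging over $s\in(t-\tau,t)$ gives $\|z_\sigma(t)\|_*\le C_{R,\tau}$ for all
$t\ge\tau$. Taking $t=T$ and averaging over $s\in(0,\tau)$ bounds $z_\sigma$ in
$L^2(\tau,T;W)$. Letting $\sigma\to0$, we obtain $u\in H^1(\tau,T;W)$ and
$\|\partial_tu\|_*\le C_{R,\tau}$ for a.e.\ $t\ge\tau$.

Now \eqref{est:mu} and \eqref{est:all} give \eqref{smooth}, and
\eqref{est:infty} gives $\|u(t)\|_\infty\le\tanh C_{m,R,\tau}<1$ for a.e.\
$t\ge\tau$. Since $u$ is weakly continuous in $W$, this bound and the
$H^3$-bound hold for every $t\ge\tau$. This proves \eqref{separ}. Finally,
$\partial_t\beta(u)=\beta'(u)\partial_tu\in L^2(\tau,T;H)$ by \eqref{separ}. \qed

\subsection{Proof of Theorem~\ref{thm:attr}: the global attractor}

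Taking $v=m$ in \eqref{subm} gives
$\E(u)\le C_m+C\|\mu_0\|\le M+\|\partial_tu\|_*^2$, for some
$M=M(\Omega,\lambda,\eta,m)$. By \eqref{dissip},
\[
 \ddt\E(u)+\E(u)\le M .
\]
Since $\E$ is bounded on bounded subsets of $\X_m$, the set
$\mathbf B_0=\{v\in\X_m:\E(v)\le M+1\}$ is absorbing and positively invariant. By
Lemma~\ref{lem:convex}, it is compact in $V'$. By \eqref{cont:dep}, each $S(t)$ is
continuous on $\X_m$ for the norm of $V'$. Hence $\mathbf B=S(1)\mathbf B_0$ is
also absorbing, positively invariant and compact in $V'$.

The preceding subsection shows that $\mathbf B$ is bounded in $H^3(\Omega)$ and
that $\|v\|_\infty\le1-\delta$ on $\mathbf B$, with constants depending only on
$\Omega,\lambda,\eta,m$. So the topologies of $V'$ and $\X_m$ coincide on
$\mathbf B$. The maps $S(t)$ are therefore continuous on the compact absorbing
set $\mathbf B\subset\X_m$, and $\mathcal A_m=\bigcap_{t\ge0}S(t)\mathbf B$ is the
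global attractor (see \cite[Chapter~I]{Tem}). The stated estimate follows from
the two bounds on $\mathbf B$. \qed

\end{document}
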